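\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\title{Reconstructing random graphs from distances between few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that only $k$ vertices of an $n$-vertex random graph are visible, and that we are given the distances between them. Anandkumar, Hassidim, and Kelner (2011) showed that roughly $n^{5/6}$ visible vertices suffice to recover the kernel of the supercritical random graph $G(n,c/n)$ up to $o(n)$ edges, and that roughly $\sqrt n$ are necessary. We close this gap up to logarithmic factors: $\sqrt n\,(\ln n)^{O(1)}$ visible vertices suffice, and the reconstruction takes polynomial time. We also prove that $\sqrt n\,(\ln n)^{O(1)}$ visible vertices suffice to recover a random regular graph exactly. The first result extends, with a larger power of $n$, to arbitrary unknown edge lengths of bounded ratio.
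\end{abstract}

\section{Introduction}

The problem of recovering a space from the distances between some of its points arises in phylogenetics~\cite{Buneman,WSSB}, in network tomography~\cite{AHK,CGGS}, and, under the name of boundary rigidity, in Riemannian and discrete geometry~\cite{Haslegrave,Michel}. To recover a tree in this way, one has to see all its leaves. In this paper, we determine how much of a sparse random graph one has to see.

Let $G$ be a graph on $[n]:=\{1,\ldots,n\}$ with graph distance $d$, and let $S\subset[n]$ be a set of $k$ {\it participants}. The other vertices are {\it hidden}. We receive the matrix $(d(x,y))_{x,y\in S}$ and wish to find $G$. Following~\cite{AHK}, we also consider a more general input. Every edge has an unknown {\it length} in $[1,\gamma]$. Any two vertices $x,y$ of the same component are joined by a {\it route}, which is an arbitrarily chosen path with $d(x,y)$ edges, and $D(x,y)$ is the total length of this route ($D(x,y)=\infty$ if there is no route). The input is then $D_S:=(D(x,y))_{x,y\in S}$. For $\gamma=1$ we have $D=d$.

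Hidden vertices carry no labels, so the answer is only defined up to isomorphism. Moreover, a pendant tree without participants has no effect on the input. The natural target is therefore the {\it kernel} of $G$: the multigraph obtained from the $2$-core of the largest component by suppressing all vertices of degree $2$. Let us call two multigraphs {\it $m$-close} if they become isomorphic after deleting at most $m$ edges from each of them and discarding isolated vertices.

There are two reasons to expect a threshold near $k=\sqrt n$. First, a sparse random graph takes about $n\ln n$ bits to describe, while the input consists of $k^2$ small integers. Second, a ball in such a graph is typically a tree until it has about $\sqrt n$ vertices, and a ball of this size contains participants when $k\gg\sqrt n$. The difficulty is that, near this point, the participants closest to a typical hidden vertex are almost as far from each other as two random vertices. Thus, it is not clear how to tell which participants surround a common hidden vertex.

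\paragraph{Related work.}

The problem was introduced by Anandkumar, Hassidim, and Kelner~\cite{AHK}. For $G(n,c/n)$ with $c>1$, they designed an algorithm based on quartet tests that makes $o(n)$ errors when there are roughly $n^{5/6}$ participants. If the lengths of second shortest paths are also available, they achieve exact recovery with roughly $n^{11/12}$ participants. On the other hand, they proved that reconstruction is impossible with fewer than roughly $\sqrt n$ participants. This leaves the right exponent between $1/2$ and $5/6$, and we are not aware of any later improvement. The target in~\cite{AHK} is the {\it minimal representation} of the giant component, in which participants are never deleted or suppressed. It is $O(k)$-close to the kernel, so the distinction is immaterial for $k=o(n)$. Two further conventions differ from ours: in~\cite{AHK}, the bounds on the lengths are imposed on the edges of the minimal representation, and $D_S$ is estimated from samples. We take $D_S$ as given; for $\gamma=1$, any estimate with errors below $1/2$ determines it.

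Much more is known when no vertex is hidden and the aim is to query few distances. Connected graphs of bounded degree can be reconstructed with $\tilde O(n^{3/2})$ queries, as shown by Kannan, Mathieu, and Zhou~\cite{KMZ}, and Buraczewski and Gawrychowski~\cite{BG} recently reduced this to $n^{4/3+o(1)}$. Mathieu and Zhou~\cite{MZ} proved that $\tilde O(n)$ queries suffice for random regular graphs. Krivelevich and Zhukovskii~\cite{KZ} found the order of the query complexity of $G(n,p)$ of bounded diameter outside narrow windows of $p$, and Bastide~\cite{Bastide} treated sparser binomial random graphs. All these algorithms measure distances from every vertex.

\paragraph{Our contribution.}

Our first result shows that, for graph distances, the right exponent is $1/2$. All algorithms below know $n$ and the parameters in the statements, and running time counts arithmetic operations.

\begin{theorem}
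For all fixed $c>1$ and $\gamma\geq 1$, there exist $C>0$ and a randomised polynomial-time algorithm with the following property. Let $\lambda=\lambda(n)\geq\ln n$, and let $S\subset[n]$ be a fixed set of size
$$
k\geq\lambda^C n^{1-1/(4\gamma-2)}.
$$
Let $G\sim G(n,c/n)$, and let the lengths and routes depend on $G$ in an arbitrary way. Then whp\footnote{An event holds whp (with high probability) if its probability is $1-o(1)$ as $n\to\infty$.} the output of the algorithm on $D_S$ is $(n/\lambda)$-close to the kernel of $G$.
\label{th1}
\end{theorem}

The proof occupies Section~\ref{sc:proof1}. For $\gamma=1$, we get $o(n)$ errors with $\sqrt n\ln^Cn$ participants, and at most $n^{1-\varepsilon/C}$ errors with $n^{1/2+\varepsilon}$ participants. The exponent stays below $5/6$ for all $\gamma<2$, but we do not claim that it is optimal for $\gamma>1$. By symmetry, it makes no difference whether $S$ is fixed or chosen uniformly at random.

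For random regular graphs no errors are needed, although almost all vertices are hidden and only shortest paths are measured.

\begin{theorem}
For every fixed $\Delta\geq 3$, there exists a randomised polynomial-time algorithm with the following property. Let $S\subset[n]$ be a fixed set of size $k\geq\sqrt n\ln^{61}n$, and let $G$ be a uniformly random $\Delta$-regular graph on $[n]$, where $\Delta n$ is even. Then, given $(d(x,y))_{x,y\in S}$, whp the algorithm outputs a graph that is isomorphic to $G$ by an isomorphism fixing every vertex of $S$.
\label{th2}
\end{theorem}

This is shown in Section~\ref{sc:proof2}; we have not tried to optimise the power of the logarithm. For graph distances, both theorems are tight up to logarithmic factors. The next statement is a variant of the lower bound from~\cite{AHK}, and we include its short proof in Section~\ref{sc:proof3} in order to have it in our setting.

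\begin{theorem}
Let $G$ be either of the two random graphs above, and let $S\subset[n]$ be a fixed set of size $k=o(\sqrt{n\ln n/\ln\ln n})$. There exists $\delta>0$, depending only on $c$ or $\Delta$, such that for every algorithm, whp its output on $(d(x,y))_{x,y\in S}$ is not $\delta n$-close to the kernel of $G$.
\label{th3}
\end{theorem}

\paragraph{Proofs outline.}

Let $\gamma=1$. Our starting point is the argument of Krivelevich and Zhukovskii~\cite{KZ}. As in~\cite{MZ}, they certify that $u$ and $t$ are non-adjacent by a landmark $a$ with $d(a,t)\geq d(a,u)+2$. They find such a witness among the landmarks {\it close to} $u$, by showing that many landmarks near $u$ cannot all have short detours to $t$: this would create a subgraph that is too dense for the random graph. Lemma~\ref{lm:leak} below is a version of this statement for paths of logarithmic length.

We use these witnesses for a different purpose, namely, to measure distances from a vertex that cannot be queried. Choose a radius $R$ slightly below half of the typical distance, and call the list of distances from $u$ to the landmarks in its $R$-ball the {\it profile} of $u$. If the profile of a hidden vertex $u$ is known, then for every landmark $t$ we can compute
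\begin{equation}
\max_a\,\bigl(d(a,t)-d(a,u)\bigr),
\label{eq:idea}
\end{equation}
where $a$ runs over the landmarks in the profile. (This expression is familiar from the theory of tight spans~\cite{Dress}.) It never exceeds $d(u,t)$. Thanks to the witnesses, it equals $d(u,t)$ for $t$ somewhat beyond the $R$-ball, and it is large for all more distant $t$. Hence, a profile can be extended to a larger radius. The landmarks of the extended profile span a tree, which we recover from short distances alone, as in~\cite{AHK,ESSW}. From this tree we read off the profiles of the neighbours of $u$, {\it with the same radius} $R$. The step can therefore be repeated: starting at a participant, we walk through the hidden graph and use profiles as the names of its vertices.

In $G(n,c/n)$, the step may go wrong at a small fraction of vertices. We limit the damage by simulating many short random walks on the kernel. In a random regular graph, we replace the maximum in~\eqref{eq:idea} with a quantile. The step then corrects small errors in its input and never creates a false vertex.

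\paragraph{Structure of the paper.}

Section~\ref{sc:pre} collects the properties of random graphs that we need, including the lemma on detours. Sections~\ref{sc:proof1},~\ref{sc:proof2}, and~\ref{sc:proof3} contain the proofs of the three theorems, and Section~\ref{sc:further} lists what remains open.

\section{Properties of random graphs}
\label{sc:pre}

We write $L:=\ln n$ and assume that $n$ is large. We set $b:=c$ for $G(n,c/n)$ and $b:=\Delta-1$ for the random $\Delta$-regular graph. Implicit constants depend only on $c,\gamma,\Delta$. Probabilities for regular graphs are computed in the configuration model; whatever holds whp there also holds whp in the uniform model. For this fact and for the Chernoff bound, see~\cite{JLR}.

Let $B_r(u)$ be the set of vertices $x$ with $d(u,x)\leq r$. For every $u$, fix a breadth-first search tree $T_u$ rooted at $u$, by a rule that depends only on $G$. When $u$ is clear from the context, {\it depth}, {\it ancestor}, and {\it descendant} refer to $T_u$, and every vertex is its own descendant. The {\it branch} of a neighbour $v$ of $u$ is the set of descendants of $v$.

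Both models are invariant under relabelling. Hence, an algorithm may draw up to $k$ random vertices anywhere in $[n]$ and then move them into $S$ by a permutation. So, whenever $L\ll pn\leq k/3$, we may assume that the participants include a set $X$ of {\it landmarks}, containing every vertex independently with probability $p$, as well as $\lceil L\rceil$ uniformly random {\it seeds}. All these choices are independent of each other and of $G$.

An {\it embedding} of a graph $F$ is an injection $V(F)\to[n]$ that maps edges to edges of $G$.

\begin{claim}
Let $F$ have $v$ vertices and $e=O(n)$ edges. In $G(n,c/n)$ and in the configuration model, the expected number of embeddings of $F$ is at most $n^{v-e}2^{O(n)}$. If $v\leq e\leq L^3$, then it is at most $2n^{v-e}b^e$.
\label{cl:count}
\end{claim}

\begin{proof}
In $G(n,c/n)$, the expectation is at most $n^v(c/n)^e$. In the configuration model, we may assume that $e\leq\Delta n/2$. At a vertex of degree $i$ in $F$, there are at most $\Delta b^{i-1}$ ways to choose half-edges. So the expectation is at most
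$$
n^v(\Delta/b)^vb^{2e}\prod_{i=1}^e(\Delta n-2i+1)^{-1}.
$$
The geometric mean of the numbers $\Delta n-2i+1$, $i\leq e$, is at least $((\Delta n-1)!!)^{2/(\Delta n)}=\Omega(n)$, which gives the first bound. For $e\leq L^3$, the displayed expression is at most $2(\Delta n/b)^{v-e}b^e$, which gives the second.
\end{proof}

Fix a positive integer $\ell$ and vertices $u,t$. Let us say that a vertex $z$ of $T_u$ {\it leaks to} $t$ if some landmark $a\in B_\ell(u)$ that descends from $z$ is joined to $t$ by a path in $G$ that has at most $2\ell$ edges and avoids $z$.

\begin{lemma}
Assume that
\begin{equation}
pb^\ell\geq 1\quad\text{ and }\quad\theta:=p^2b^{4\ell}/n\leq L^{-7}.
\label{eq:theta}
\end{equation}
Then whp, for all $u,t\in[n]$ and $j\geq 1$, at most $L^3$ vertices of depth $j$ in $T_u$ leak to $t$.
\label{lm:leak}
\end{lemma}

\begin{proof}
By~\eqref{eq:theta}, $b^{2\ell}\leq\theta n$, and so $\ell=O(L)$. Suppose that the conclusion fails for $u,t,j$. Let $q:=\lceil L\rceil$. We build subgraphs $H_0\subset\ldots\subset H_q$ of $G$, where $H_0$ is the edgeless graph on $\{u,t\}$ and every step adds at most $3\ell$ vertices and at most $3\ell$ edges.

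The graph $H_{i-1}$ has $O(L^2)$ vertices, and distinct vertices of depth $j$ have disjoint sets of descendants. Hence, some vertex $z$ of depth $j$ leaks to $t$ and has no descendant in $H_{i-1}$. Take a landmark $a$ and an $a$--$t$ path $Q$ that witness the leak. Let $P_i$ be the path in $T_u$ from $a$ towards $u$, stopped at its first vertex in $H_{i-1}$. In $H_{i-1}\cup P_i$, every $a$--$t$ path contains $z$, so $Q$ has an edge outside this graph. Therefore, $Q$ has a non-trivial subpath $Q_i$ whose ends lie in $H_{i-1}\cup P_i$, and whose edges and inner vertices do not. Set $H_i:=H_{i-1}\cup P_i\cup Q_i$.

Every step adds a new landmark, and it adds one more edge than it adds vertices. Up to isomorphism, step $i$ is described by three attachment vertices, which can be chosen in $O(L^6)$ ways, and by the numbers $x\leq\ell$ and $y\leq 2\ell$ of edges in $P_i$ and $Q_i$. By Claim~\ref{cl:count}, the expected number of such sequences in $G$ is at most
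$$
O(n^2)\Bigl(O(L^6)\,\frac pn\sum_{x\leq\ell,\,y\leq2\ell}b^{x+y}\Bigr)^q\leq O(n^2)\bigl(O(L^6\theta)\bigr)^q=o(1),
$$
where we used $pb^{3\ell}/n\leq\theta$.
\end{proof}

We next recall the structure of the giant component. Ding, Lubetzky, and Peres~\cite[Theorem~1]{DLP} proved that it has whp every property that holds whp in the following model: take a random multigraph whose degrees are Poisson variables conditioned to be at least $3$, replace its edges by paths with independent geometric numbers of edges, and attach an independent subcritical Poisson Galton--Watson tree to every vertex. Such a multigraph is whp an expander; see Benjamini, Kozma, and Wormald~\cite{BKW} and the discussion following~\cite[Theorem~1]{DLP}. We need the following standard consequences of these results, together with the classical bounds on degrees and small components~\cite{JLR}.

\begin{theorem}[\cite{BKW,DLP,JLR}]
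For every $c>1$ there is $C_0>0$ such that, for any $\lambda=\lambda(n)\geq L$, whp $G\sim G(n,c/n)$ and its kernel $K$ satisfy the following.
\begin{itemize}
\item[(i)] The maximum degree of $G$ is at most $L$. The kernel has $\Theta(n)$ vertices, $\Theta(n)$ edges, and conductance $\Omega(1)$.
\item[(ii)] Every component other than the giant, and every tree hanging from the $2$-core of the giant, has $O(L)$ vertices.
\item[(iii)] At most $n\lambda^{-9}$ edges of $K$ come from paths with at least $C_0\ln\lambda$ edges.
\end{itemize}
\label{th:giant}
\end{theorem}

Finally, we record the well-known fact that a surviving branching process is unlikely to stay small. Let $Z_j$ be the size of generation $j$ in a Galton--Watson tree with offspring distribution $\mathrm{Po}(c)$, where $c>1$.

\begin{claim}
There is $C_1=C_1(c)>0$ such that $\mathbb P(1\leq Z_j\leq M)\leq M^{C_1}\exp(-j/C_1)$ for all $j\geq 0$ and $M\geq 2$.
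\label{cl:GW}
\end{claim}

\begin{proof}
Let $\varphi_j$ be the $j$-th iterate of $\varphi(s)=\exp(c(s-1))$, and let $s:=1-1/M$. Since $s^M\geq 1/4$, the probability is at most $4(\varphi_j(s)-\varphi_j(0))$. As $\varphi'(1)>1$, after $O(\ln M)$ iterations the orbit of $s$ lies outside a fixed neighbourhood of $1$. From then on, both $\varphi_j(s)$ and $\varphi_j(0)$ converge exponentially fast to the other fixed point of $\varphi$, at which $\varphi'<1$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}
\label{sc:proof1}

Let $K$ be the kernel of $G\sim G(n,c/n)$. Set $h:=\lceil C_0\ln\lambda\rceil$, and choose an integer $J=O(\ln\lambda)$, $J>h$, such that
\begin{equation}
c^h\lambda^{4C_1}\exp(-(J-h)/C_1)\leq\lambda^{-9}.
\label{eq:J}
\end{equation}
These two numbers do not depend on $C$. Let
$$
p:=\lambda^{C/2}n^{-1/(4\gamma-2)},\qquad r:=J+\lceil\log_c(1/p)\rceil,\qquad R:=\gamma r,\qquad\ell:=\lceil R+3\gamma J\rceil.
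$$
The assumption on $k$ gives $p\leq\lambda^{-C/2}k/n\leq\lambda^{-C/2}$. Moreover, $1/p\leq c^\ell\leq p^{-\gamma}\lambda^{O(1)}$, and so $\theta\leq p^{2-4\gamma}\lambda^{O(1)}/n\leq\lambda^{O(1)-C}$. We fix $C$ so large that
\begin{equation}
\theta\leq\lambda^{-15}\quad\text{ and }\quad pc^J\leq\lambda^{-9}.
\label{eq:small}
\end{equation}
In particular,~\eqref{eq:theta} holds.

The {\it profile} $\pi_u$ of a vertex $u$ is the function $a\mapsto D(u,a)$ with domain $\{a\in X: D(u,a)\leq R\}$. Profiles of participants can be read from the input. Given $u$, we call a vertex of depth between $1$ and $h$ {\it thick} if it has a descendant of depth $J$. We call $u$ {\it good} if the following conditions hold, and {\it bad} otherwise:
\begin{itemize}
\item[$\mathbf{P1}$] $B_\ell(u)$ induces a tree;
\item[$\mathbf{P2}$] for any two landmarks in $B_\ell(u)$, their path in $T_u$ is the only path of $G$ between them with at most $2\ell$ edges;
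\item[$\mathbf{P3}$] $B_J(u)$ contains no landmarks;
\item[$\mathbf{P4}$] every thick vertex has more than $L^3$ descendants of depth $J$ that are ancestors of landmarks of depth $r$;
\item[$\mathbf{P5}$] if $u\in V(K)$, then every edge of $K$ at $u$ comes from a path with fewer than $h$ edges.
\end{itemize}
Note that this definition does not involve lengths or routes. The theorem is derived from the next two lemmas, whose proofs are postponed to Sections~\ref{sc:good} and~\ref{sc:step}.

\begin{lemma}
Whp there are at most $n\lambda^{-8}$ bad vertices.
\label{lm:good}
\end{lemma}

\begin{lemma}
Assume that the conclusions of Lemma~\ref{lm:leak} and Theorem~\ref{th:giant} hold, and that $D$ is known on $X\times X$.
\begin{itemize}
\item[(a)] Given the profile of a good vertex $u$, one can decide in polynomial time whether $u\in V(K)$.
\item[(b)] Distinct good vertices of $K$ have distinct profiles.
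\item[(c)] There is a polynomial-time procedure $\mathtt{Step}$ that receives a partial function on $X$ and either fails or returns at most $L$ partial functions. On the profile of a good vertex $u\in V(K)$, it returns the profiles of the neighbours of $u$ in $K$, one for each neighbour.
\end{itemize}
\label{lm:step}
\end{lemma}

Fix $G$ and $X$ that satisfy the conclusions of Lemma~\ref{lm:leak}, Theorem~\ref{th:giant}, and Lemma~\ref{lm:good}. Whp all seeds are good and at least one of them lies in $K$. The first seed $s$ that lies in $K$ is uniformly distributed on $V(K)$, and the algorithm finds it using Lemma~\ref{lm:step}(a).

The algorithm then performs $\lceil nL^2\rceil$ independent runs. A run starts with the function $\pi_s$ and makes $\lceil L^2\rceil$ moves. With probability $1/2$, a move does nothing. Otherwise, it replaces the current function $\sigma$ by a uniformly random member of $\mathtt{Step}(\sigma)$. At the end, the run records the pairs $\{\sigma,\sigma'\}$, where $\sigma$ is its last function and $\sigma'\in\mathtt{Step}(\sigma)$. If $\mathtt{Step}$ fails, the run is abandoned. The output is the graph whose vertices are partial functions and whose edges are the recorded pairs.

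By $\mathbf{P1}$ and $\mathbf{P5}$, the kernel has no loops or multiple edges at good vertices. Hence, by Lemma~\ref{lm:step}(c), the runs can be coupled with independent lazy random walks on $K$ from $s$, so that every run holds the profile of the current vertex of its walk until the walk meets a bad vertex. Call a walk {\it clean} if it never meets one, and {\it dirty} otherwise.

If $P$ is the transition matrix of the lazy walk, then $\sum_xP^i(x,v)\leq\sum_x\deg_K(x)P^i(x,v)=\deg_K(v)\leq L$ for all $i$ and $v$. Since $s$ is uniform, a given walk is dirty with probability $O(L^3\lambda^{-8})$. The expected number of dirty walks is thus $O(nL^5\lambda^{-8})=O(n\lambda^{-3})$, and whp there are $o(n\lambda^{-2})$ of them. On the other hand, by Theorem~\ref{th:giant}(i) and the conductance bound on the mixing time~\cite{SJ}, a walk from $s$ ends at any given vertex of $K$ with probability $\Omega(1/n)$. So whp every vertex of $K$ is the end of some walk.

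Let $K_0$ consist of those edges of $K$ that join two good vertices, at least one of which is the end of a clean walk. By Lemma~\ref{lm:step}(b,c), the map $v\mapsto\pi_v$ embeds $K_0$ into the output. Every other edge of $K$ contains a bad vertex or the end of a dirty walk. Every other edge of the output is the image of an edge of $K$ with a bad end, or was recorded by a run whose walk is dirty. In both cases, the number of such edges is at most $L\bigl(n\lambda^{-8}+o(n\lambda^{-2})\bigr)\leq n/\lambda$. This proves Theorem~\ref{th1}.

\subsection{Proof of Lemma~\ref{lm:good}}
\label{sc:good}

By Theorem~\ref{th:giant}(iii), whp $\mathbf{P5}$ fails for at most $2n\lambda^{-9}$ vertices. By Markov's inequality, it is then enough to show that a fixed vertex $u$ violates each of $\mathbf{P1}$--$\mathbf{P4}$ with probability $O(\lambda^{-9})$.

If $\mathbf{P1}$ fails, then $G$ contains a cycle joined to $u$ by a (possibly trivial) path, with at most $2\ell+1$ edges in total. There are $O(\ell^2)$ such rooted graphs, and each appears at $u$ with probability at most $c^{2\ell+1}/n=O(\theta)$. Suppose that $\mathbf{P2}$ fails for landmarks $a,a'$. Then $G$ contains the subtree of $T_u$ spanned by $u,a,a'$, together with a path of at most $2\ell$ edges that shares only its two ends with this subtree. The union has equally many vertices and edges, namely, at most $4\ell$. There are $O(\ell^6)$ such graphs with marked vertices $u,a,a'$, and each appears with probability at most $p^2c^{4\ell}/n=\theta$. Next, $\mathbf{P3}$ fails with probability $O(pc^J)$. By~\eqref{eq:small} and since $\ell=O(L)$, all these contributions are $O(\lambda^{-9})$.

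For $\mathbf{P4}$, we couple the first $r$ levels of $T_u$ with the first $r$ generations $\mathcal T$ of a $\mathrm{Po}(c)$ Galton--Watson tree. When $i$ vertices have been discovered, the next vertex has $\mathrm{Bin}(n-i,c/n)$ children, and this distribution is within total variation distance $O(i/n)$ of $\mathrm{Po}(c)$. So the coupling fails with probability $O(\mathbb E|\mathcal T|^2/n)=O(c^{2r}/n)=O(\theta)$.

The expected number of vertices of depth at most $h$ in $\mathcal T$ is $O(c^h)$. By Claim~\ref{cl:GW} and~\eqref{eq:J}, with probability $1-O(\lambda^{-9})$ every thick vertex has more than $\lambda^4$ descendants of depth $J$. Since $\mathbb EZ_j^2=O(c^{2j})$, the Paley--Zygmund inequality gives $\mathbb P(Z_{r-J}\geq c^{r-J}/2)=\Omega(1)$. Recall also that $pc^{r-J}\geq1$. Thus, given the first $J$ generations, the vertices of depth $J$ are ancestors of landmarks of depth $r$ independently, each with probability $\Omega(1)$. By the Chernoff bound, among $\lambda^4$ of them more than $\lambda^3\geq L^3$ succeed with probability $1-\exp(-\Omega(\lambda^4))$. As $c^h=\lambda^{O(1)}$, the union bound over thick vertices completes the proof.

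\subsection{Proof of Lemma~\ref{lm:step}}
\label{sc:step}

Let $u$ be good, and let $x$ have depth between $1$ and $h$. If $x$ is not thick, then, by $\mathbf{P1}$ and $\mathbf{P3}$, its descendants form a pendant tree of $G$ without landmarks. If $x$ is thick, then, by $\mathbf{P4}$, it has a descendant in the domain of $\pi_u$. It also has more than $L^3$ descendants, which is too many to fit in a small component or in a tree hanging from the $2$-core. Consequently:
\begin{itemize}
\item if $u\notin V(K)$, then $u$ has at most two thick neighbours;
\item if $u\in V(K)$, then the thick vertices are exactly the vertices of the $2$-core of depth between $1$ and $h$; in particular, $u$ has at least three thick neighbours.
\end{itemize}

By $\mathbf{P1}$ and $\mathbf{P2}$, all routes between the vertices of $\{u\}\cup(X\cap B_\ell(u))$ are paths of $T_u$. So two landmarks $a,a'$ in the domain of $\pi_u$ satisfy
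\begin{equation}
D(a,a')=\pi_u(a)+\pi_u(a')
\label{eq:opposite}
\end{equation}
if and only if they lie in different branches, that is, if and only if their route contains $u$. Therefore, $u\in V(K)$ exactly when some three landmarks satisfy~\eqref{eq:opposite} pairwise, which proves~(a). In this case, $u$ is the only common vertex of the three routes. Any good vertex with the same profile lies on these routes as well, which proves~(b).

Let us prove~(c). Let $u\in V(K)$ be good, let $A$ be the domain of $\pi_u$, and let $R^+:=R+\gamma h$. For every $t\in X$, the procedure computes
$$
f(t):=\max_{a\in A}\bigl(D(a,t)-\pi_u(a)\bigr).
$$

\begin{claim}
If $t\in B_\ell(u)$, then $f(t)=D(u,t)$. Otherwise, $f(t)>R^+$.
\label{cl:extend}
\end{claim}

\begin{proof}
If $t\in B_\ell(u)$, then all routes involved are paths of $T_u$. Hence, $D(a,t)\leq\pi_u(a)+D(u,t)$, with equality when $a$ and $t$ lie in different branches. Such an $a\in A$ exists since $u$ has at least three thick neighbours.

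Now let $d(u,t)>\ell$, and suppose that $f(t)\leq R^+$. By $\mathbf{P4}$ and Lemma~\ref{lm:leak}, there is $a\in A$ whose ancestor $z$ of depth $J$ does not leak to $t$. The route from $a$ to $t$ has at most $D(a,t)\leq R+R^+\leq2\ell$ edges, and so it passes through $z$. Its part from $a$ to $z$ has $d(a,z)=d(u,a)-J$ edges. The depth thus decreases along each of these edges, and by $\mathbf{P1}$ this part is a path of $T_u$. Its length is at least $\pi_u(a)-\gamma J$. The part from $z$ to $t$ has more than $\ell-J$ edges. Therefore, $f(t)>\ell-J-\gamma J\geq R^+$, a contradiction.
\end{proof}

By Claim~\ref{cl:extend} and since $R^+\leq\ell$, the set $A^+:=\{t\in X:f(t)\leq R^+\}$ consists of all landmarks $t$ with $D(u,t)\leq R^+$, and we know $D$ on $A^+\cup\{u\}$. This is the metric of the subtree $T^+\subset T_u$ spanned by $A^+\cup\{u\}$. It is classical~\cite{Buneman,WSSB} that such a metric determines, in polynomial time, the tree $T^*$ obtained from $T^+$ by suppressing the vertices of degree $2$ outside $A^+\cup\{u\}$, together with its edge lengths.

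The vertices of $T^+$ of depth between $1$ and $h$ are exactly the thick ones, and none of them is a landmark. So the vertices of $T^+$ of depth less than $h$ have the same neighbours in $T^+$ as in the $2$-core. By $\mathbf{P5}$, the neighbours of $u$ in $T^*$ are exactly its neighbours in $K$.

Let $v$ be one of them, and let $t\in X$. If either $D(v,t)$ or the length of the $v$--$t$ path in $T_u$ is at most $R$, then $d(v,t)\leq R$. In this case, the route from $v$ to $t$ stays in $B_\ell(u)$ and coincides with the path in $T_u$, and $D(u,t)\leq\gamma h+R$, so that $t\in A^+$. Hence, $\pi_v$ is obtained by measuring in $T^*$ the distances from $v$ to $A^+$ and keeping those that are at most $R$. The procedure returns these functions.

On an arbitrary input, $\mathtt{Step}$ performs the same computation. It fails if the computation is impossible (for instance, if it does not produce a tree metric), or if the number of neighbours of the root is not between $1$ and $L$.

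\section{Proof of Theorem~\ref{th2}}
\label{sc:proof2}

Recall that $b=\Delta-1$. Let $p:=L^{60}/\sqrt n$, and let $R$ be the smallest integer such that $m:=pb^R\geq L^{20}$. Set
$$
J:=\lceil4\log_bL\rceil,\qquad\ell:=R+2J,\qquad\kappa:=1/(10b^3).
$$
Then $m=\Theta(L^{20})$, $b^J=\Theta(L^4)$, and $\theta=m^4b^{8J}/(p^2n)=O(L^{-8})$, so~\eqref{eq:theta} holds. We call a cycle {\it short} if it has at most $10J$ edges. A vertex or an edge is {\it free} if it lies on no short cycle. All the probabilistic input is contained in the next lemma, which is proved in Section~\ref{sc:regular}.

\begin{lemma}
Whp every vertex $u$ is incident to a free edge and has a set $E_u$ of $O(m/L)$ landmarks, containing $X\cap B_{4J}(u)$, such that the following holds.
\begin{itemize}
\item[$\mathbf{Q1}$] $B_R(u)$ contains $O(m)$ landmarks, and every branch of $T_u$ contains at least $\kappa m$ landmarks of $B_{R-2}(u)$.
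\item[$\mathbf{Q2}$] For every vertex $y$, all but $O(m/L)$ landmarks $a\in B_R(u)$ satisfy
$$
d(a,y)-d(a,u)\geq\min\{R+1,\,d(u,y)-2J\}.
$$
\item[$\mathbf{Q3}$] Let $y$ be a vertex of $B_{4J}(u)\setminus\{u\}$ or a landmark of $B_\ell(u)\setminus E_u$. Let $y$ lie in the branch of $w$, and let $v\neq w$ be a neighbour of $u$ such that $uv$ or $uw$ is free. Then all but $O(m/L)$ landmarks $a\in B_R(u)$ in the branch of $v$ satisfy
\begin{equation}
d(a,y)-d(a,u)=d(u,y).
\label{eq:witness}
\end{equation}
\item[$\mathbf{Q4}$] There is a path from a landmark to $u$ on which all vertices, except possibly $u$, are free.
\end{itemize}
\label{lm:regular}
\end{lemma}

Assume from now on that these conclusions hold. For every $y$ as in $\mathbf{Q3}$, a suitable $v$ exists: if $uw$ is free, take any other neighbour, and otherwise take the other end of a free edge at $u$. Together with $\mathbf{Q1}$, this gives:
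\begin{itemize}
\item[$\mathbf{Q5}$] for every $y$ as in $\mathbf{Q3}$, at least $\kappa m/2$ landmarks $a\in B_{R-2}(u)$ satisfy~\eqref{eq:witness}.
\end{itemize}

As before, the profile $\pi_u$ is the restriction of $d(u,\cdot)$ to $X\cap B_R(u)$. A partial function on $X$ is a {\it sketch of} $u$ if, outside $E_u$, it has the same domain and the same values as $\pi_u$. A partial function $\sigma$ is a {\it rough sketch of} $u$ if at most $\kappa m/10$ of its values $\sigma(a)$ differ from $d(u,a)$, and it is undefined on at most $\kappa m/10$ landmarks of $B_{R-2}(u)$. We show how to compare sketches, how to repair rough sketches, and how to move to neighbours.

\begin{claim}
Given sketches $\sigma,\sigma'$ of vertices $u,u'$, one can decide whether $u=u'$ and whether $u,u'$ are adjacent.
\label{cl:compare}
\end{claim}

\begin{proof}
For $j\in\{1,2\}$, count the landmarks $a$ with $\sigma(a)\leq R-2$ and $\sigma'(a)\geq\sigma(a)+j$, treating undefined values as $\infty$. If $d(u,u')<j$, then, by the triangle inequality, only the $O(m/L)$ landmarks of $E_u\cup E_{u'}$ can be counted. If $d(u,u')\geq j$, then the count is at least $\kappa m/2-O(m/L)$. This follows from $\mathbf{Q5}$ when $d(u,u')\leq4J$, and from $\mathbf{Q1}$ and $\mathbf{Q2}$ otherwise. So it suffices to compare the count with $\kappa m/4$.
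\end{proof}

\begin{claim}
Given a rough sketch $\sigma$ of $u$, one can compute a sketch of $u$.
\label{cl:repair}
\end{claim}

\begin{proof}
For $t\in X$, let $f(t)$ be the $\lceil\kappa m/4\rceil$-th largest of the numbers $d(a,t)-\sigma(a)$, where $a$ runs over the domain of $\sigma$. We return the restriction of $f$ to $\{t:f(t)\leq R\}$.

Let $t\notin E_u$. Suppose first that $d(u,t)\leq\ell$. Only the wrong values of $\sigma$ can give numbers greater than $d(u,t)$, and there are at most $\kappa m/10$ of them. By $\mathbf{Q5}$, at least $\kappa m/2-\kappa m/5\geq\lceil\kappa m/4\rceil$ of the numbers equal $d(u,t)$. So $f(t)=d(u,t)$. If $d(u,t)>\ell$, then, by $\mathbf{Q1}$ and $\mathbf{Q2}$, at least $\kappa m-\kappa m/5-O(m/L)$ of the numbers exceed $R$, and so $f(t)>R$.
\end{proof}

Let $\sigma$ be a sketch of $u$ with domain $A$. Call $a,a'\in A$ {\it opposite} if $d(a,a')=\sigma(a)+\sigma(a')$. A {\it splitting} of $\sigma$ is a family of disjoint {\it classes} $A_1,\ldots,A_\Delta\subset A$ such that
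\begin{itemize}
\item every class has at least $\kappa m/2$ elements, and at most $m/\sqrt L$ elements of $A$ are in no class;
\item every element of a class is opposite to all but at most $m/\sqrt L$ elements of the union of the other classes.
\end{itemize}
These conditions can be checked from the input. The next claim does not require $u$ to be free, and this is why the algorithm never creates a false vertex.

\begin{claim}
Given a sketch $\sigma$ of $u$ and any splitting of $\sigma$, one can compute rough sketches of all $\Delta$ neighbours of $u$.
\label{cl:sound}
\end{claim}

\begin{proof}
For a neighbour $v$ of $u$, let $N_v:=\{a\in A\setminus E_u:d(v,a)=d(u,a)-1\}$. These sets cover $A\setminus E_u$, and no two elements of the same $N_v$ are opposite. By $\mathbf{Q1}$, $|N_v|\geq\kappa m-O(m/L)$, so some class $A_{i(v)}$ contains more than $m/\sqrt L$ elements of $N_v$. By the second condition on a splitting, no other class meets $N_v$. On the other hand, every class is larger than $E_u$ and thus meets some $N_v$. So the map $v\mapsto i(v)$ is onto, hence a bijection, and $A_{i(v)}\setminus E_u\subset N_v$.

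Let $\sigma_i$ be equal to $\sigma-1$ on $A_i$ and to $\sigma+1$ on the other classes. We check that $\sigma_{i(v)}$ is a rough sketch of $v$. Its values on $A_{i(v)}\setminus E_u$ are correct. Any $a\notin E_u$ from another class is opposite to some $a'\in A_{i(v)}\cap N_v$, and then
$$
d(a,u)+d(u,a')=d(a,a')\leq d(a,v)+d(u,a')-1.
$$
Hence, $d(a,v)=d(a,u)+1$, and the value at $a$ is correct too. Finally, $B_{R-2}(v)\subset B_R(u)$, so $\sigma_{i(v)}$ is undefined on at most $|E_u|+m/\sqrt L=o(m)$ landmarks of $B_{R-2}(v)$.
\end{proof}

\begin{claim}
There is a polynomial-time procedure that receives a sketch $\sigma$ of a vertex $u$ and either fails or returns a splitting of $\sigma$. If $u$ is free, then it does not fail.
\label{cl:complete}
\end{claim}

\begin{proof}
For every $(a_1,\ldots,a_\Delta)\in A^\Delta$, let $A_i'$ consist of the elements of $A$ that are opposite to all $a_j$, $j\neq i$, but not to $a_i$. These sets are disjoint. Obtain $A_i$ from $A_i'$ by removing every element for which more than $m/\sqrt L$ elements of $\bigcup_{j\neq i}A_j'$ are not opposite to it. If $A_1,\ldots,A_\Delta$ is a splitting, return it. If no tuple succeeds, fail.

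Let $u$ be free, and let $Y_1,\ldots,Y_\Delta$ be the intersections of $A\setminus E_u$ with the branches of $T_u$. By $\mathbf{Q1}$, $|Y_i|\geq\kappa m-O(m/L)$. Elements of the same $Y_i$ are not opposite. By $\mathbf{Q3}$, every element of $Y_i$ is opposite to all but $O(m/L)$ elements of $\bigcup_{j\neq i}Y_j$. So, for a tuple with $a_i\in Y_i$ for all $i$, we have $A_i'\subset Y_i\cup E_u$ and $|Y_i\setminus A_i'|=O(m/L)$. Only elements of $E_u$ can then be removed, and the result is a splitting.
\end{proof}

We are ready to describe the algorithm. It keeps a list of sketches, which initially consists of the profiles of the landmarks. To every sketch in the list, it applies Claim~\ref{cl:complete} once. If a splitting is found, it computes sketches of all neighbours by Claims~\ref{cl:sound} and~\ref{cl:repair}, and appends those that, according to Claim~\ref{cl:compare}, describe new vertices.

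By induction, the list always consists of sketches of distinct vertices of $G$. In particular, it has at most $n$ entries, and the running time is polynomial. By $\mathbf{Q4}$ and Claim~\ref{cl:complete}, every vertex eventually appears in the list. Claim~\ref{cl:compare} now determines all adjacencies. It also tells which entry corresponds to a given participant, since the profile of a participant is known. This proves Theorem~\ref{th2}.

\subsection{Proof of Lemma~\ref{lm:regular}}
\label{sc:regular}

In addition to the conclusion of Lemma~\ref{lm:leak}, whp the following three properties hold.

\begin{itemize}
\item[(A)] {\it No connected subgraph with at most $30J$ edges has more edges than vertices.} Indeed, there are $O(J^3)$ minimal such graphs, and by Claim~\ref{cl:count} each appears with probability at most $2b^{30J}/n=n^{-1+o(1)}$.
\item[(B)] {\it For every $u$, the ball $B_{R+5J}(u)$ induces at most $L$ edges outside $T_u$.} Indeed, exploring this ball in the configuration model takes $M=O(b^{R+5J})$ pairings. Given the past, each of them leads to an already discovered vertex with probability $O(M/n)$. Since $M^2/n=O(L^{-40})$, this happens more than $L$ times with probability at most $(O(M^2/n))^{L}=o(1/n)$.
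\item[(C)] {\it For every $x$ and every $i$ with $R-4J\leq i\leq\ell$, the ball $B_i(x)$ contains $O(pb^i)$ landmarks.} This follows from the Chernoff bound, as $|B_i(x)|=O(b^i)$ and $pb^i=\Omega(L^4)$.
\end{itemize}

By~(A), short cycles are pairwise vertex-disjoint. Since $\Delta\geq3$, every vertex is incident to a free edge. By~(C), for every $u$,
\begin{equation}
\text{a vertex of depth at least $J$ is an ancestor of $O(m/L^4)$ landmarks of $B_R(u)$.}
\label{eq:load}
\end{equation}
In the same way, a vertex of depth $4J$ is an ancestor of $O(pb^{\ell-4J})=O(m/L^8)$ landmarks of $B_\ell(u)$, and $B_{4J}(u)\subset B_{R-4J}(u)$ contains $O(m/L^{16})$ landmarks.

Let $E_u$ consist of the landmarks of $B_{4J}(u)$, and of those landmarks of $B_\ell(u)$ whose ancestor of depth $4J$ leaks to some vertex of depth $J$. There are $O(L^4)$ vertices of depth $J$, so Lemma~\ref{lm:leak} gives $|E_u|=O(L^4\cdot L^3\cdot m/L^8)=O(m/L)$.

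\medskip
{\it Proof of $\mathbf{Q1}$.} The upper bound is part of~(C). Let $v$ be a neighbour of $u$. By~(A), $B_J(u)$ induces at most one edge outside $T_u$. Each of its two ends loses one child, and at most one of them is $v$. So $v$ has at least $b^{J-1}-b^{J-2}-b^{J-3}\geq b^{J-1}/4$ descendants of depth $J$. By~(B), all but at most $2L$ of these have exactly $b^{R-2-J}$ descendants of depth $R-2$. Thus, the branch of $v$ contains at least $b^{R-3}/5$ vertices of depth $R-2$. Given $G$, the number of landmarks among them is binomial with mean at least $2\kappa m$. The Chernoff bound and the union bound over $u,v$ show that whp it is always at least $\kappa m$.

\medskip
{\it Proof of $\mathbf{Q2}$.} Fix $y$. By Lemma~\ref{lm:leak} and~\eqref{eq:load}, all but $O(m/L)$ landmarks $a\in B_R(u)$ have an ancestor $z$ of depth $J$ that does not leak to $y$. For such $a$, either $d(a,y)>2\ell$, or a shortest $a$--$y$ path passes through $z$, in which case
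\begin{equation}
d(a,y)-d(a,u)=d(z,y)-J.
\label{eq:gate}
\end{equation}
In the first case, $d(a,y)-d(a,u)\geq R+1$. In the second case, we use $d(z,y)\geq d(u,y)-J$.

\medskip
{\it Proof of $\mathbf{Q3}$.} Here $d(a,y)\leq R+\ell\leq2\ell$, so~\eqref{eq:gate} holds for all but $O(m/L)$ landmarks $a\in B_R(u)$. It remains to check that $d(z,y)=J+d(u,y)$ for every vertex $z$ of depth $J$ in the branch of $v$.

First, let $y\in B_{4J}(u)$. The $z$--$y$ path in $T_u$ has at most $5J$ edges, and one of them is a free edge at $u$. A shortest $z$--$y$ path must use this edge, since otherwise the edge would lie on a short cycle. So this path contains $u$, as required. Now let $y$ be a landmark of $B_\ell(u)\setminus E_u$, and let $y'$ be its ancestor of depth $4J$. Since $y'$ does not leak to $z$ and $d(z,y)\leq2\ell$, we have $d(z,y)=d(z,y')+d(y',y)$. By the first case, this equals $J+d(u,y')+d(y',y)=J+d(u,y)$.

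\medskip
{\it Proof of $\mathbf{Q4}$.} By~(A), at most one short cycle $Z$ meets $B_J(u)$. Let $uw$ be a free edge. The set $Z\cap B_J(u)$ cannot have vertices both inside and outside the branch of $w$: otherwise, a path of $T_u$ and an arc of $Z$ would put $uw$ on a cycle with at most $7J$ edges. So in some branch all vertices of depth at most $J$ are free.

Every short cycle that meets $B_R(u)$ lies in $B_{R+5J}(u)$ and has an edge outside $T_u$. As short cycles are disjoint,~(B) shows that $B_R(u)$ contains at most $10JL$ vertices that are not free. By~\eqref{eq:load}, those of them that lie in the chosen branch are ancestors of $O(JL\cdot m/L^4)=o(m)$ landmarks of $B_R(u)$. By $\mathbf{Q1}$, the branch contains another landmark of $B_R(u)$, and its path to $u$ in $T_u$ is as required.

\section{Proof of Theorem~\ref{th3}}
\label{sc:proof3}

By fixing its random choices, we may assume that the algorithm is deterministic. In both models, whp all finite distances are $O(L)$; see~\cite{BKW,BF} and Theorem~\ref{th:giant}(ii). So whp the input belongs to a fixed family of $\exp(O(k^2\ln L))=n^{o(n)}$ matrices, and the output belongs to a fixed family $\mathcal F$ of $n^{o(n)}$ multigraphs.

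Whp $G$ has $O(n)$ edges and its kernel $K$ has $\Omega(n)$ vertices (a connected $\Delta$-regular graph is its own kernel). As $K$ has minimum degree at least $3$, there is $\delta>0$ such that whp $|E(K)|-|V(K)|\geq2\delta n$. Suppose that all this holds and that $K$ is $\delta n$-close to some $F\in\mathcal F$. Then $F$ has $O(n)$ edges, and $G$ contains a subdivision $F'$ of a subgraph of $F$ such that $F'$ has no isolated vertices, $|E(F')|=O(n)$, and $|E(F')|-|V(F')|\geq\delta n$.

For a given $F$, there are $2^{O(n)}$ ways to choose the subgraph and the number of times each of its edges is subdivided. By Claim~\ref{cl:count}, each resulting graph $F'$ is contained in $G$ with probability at most $n^{-\delta n}2^{O(n)}$. Hence, the event under consideration has probability at most $|\mathcal F|\,n^{-\delta n}2^{O(n)}=o(1)$, which proves Theorem~\ref{th3}.

\section{Open questions}
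\label{sc:further}

For graph distances, our upper and lower bounds differ by a power of $\ln n$. A typical distance in a random regular graph carries a bounded amount of information, which suggests that the threshold for reconstruction may be $\Theta(\sqrt{n\ln n})$. We do not know whether this is true, or whether a polynomial-time algorithm can reach the threshold.

For $\gamma>1$, the exponent $1-1/(4\gamma-2)$ in Theorem~\ref{th1} is not matched by a lower bound. The loss arises because a ball of radius $R$ with respect to $D$ is only known to lie between the balls of radii $R/\gamma$ and $R$ with respect to $d$. It would be interesting to decide whether $n^{1/2+o(1)}$ participants suffice for every fixed $\gamma$, at least when the lengths are independent and identically distributed.

Finally, one may ask for the smallest achievable number of errors in $G(n,c/n)$ with $n^{1/2+\varepsilon}$ participants. Theorem~\ref{th1} gives $n^{1-\varepsilon/C}$, and we expect the optimal exponent to depend on $c$, through the probability that a surviving branching process grows slowly.

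\end{document}
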